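# A short derivation of upper functions for sub-additive random functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepski (2012) constructed two types of upper functions for a family $\{\Psi(\chi_\theta),\theta\in\Theta\}$, where $\Psi$ is sub-additive and $\chi$ has Bernstein-type increments. We give one short, elementary proof of the probability and moment bounds for both types, with the same upper functions and with constants that are equal or smaller. The key observation is that every value an upper function takes on a peeling cell already bounds the supremum over the whole cell. Entropies at different scales therefore never have to be compared. We also give a short proof of Lepski's theorem on $\mathbb L_p$-norms of Wiener integrals, valid for every Hölder kernel.

**AMS subject classifications:** Primary 60E15; secondary 60G15.

**Keywords:** upper function, chaining, metric entropy, Gaussian random function.

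## 1. Introduction

A tail bound for a fixed parameter $\theta$ cannot be used at a parameter selected from the data. For that purpose one needs an *upper function*: a non-random $U$ for which

$$
\mathrm P\Big\{\sup_{\theta\in\Theta}[\Psi(\chi_\theta)-U(\theta)]>0\Big\}
\quad\text{and}\quad
\mathrm E\Big\{\sup_{\theta\in\Theta}[\Psi(\chi_\theta)-U(\theta)]\Big\}_+^q
$$

are small. The main result of Lepski (2012), cited below as [L], is a general construction of such functions. It consists of Propositions 2 and 3 there, which rest on Proposition 1. The Gaussian and empirical-process theorems of [L] are applications of it. We reprove all three propositions, and also the first application, Theorem 1 of [L].

Here is the setting. Let $\chi_\theta$, $\theta\in\mathfrak T$, be random elements of a linear metric space $\mathfrak S$, defined on a complete probability space. Let $\Psi:\mathfrak S\to\mathbb R_+$ be continuous and sub-additive, and let $\Theta\subseteq\mathfrak T$. The three assumptions below are those of [L].

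**Assumption 1.** There are $\mathrm c>0$ and non-negative functions $A,B,\mathrm a,\mathrm b$ such that, for all $\theta,\theta'\in\Theta$ and $z>0$,

$$
\mathrm P\{\Psi(\chi_\theta)\ge z\}\le \mathrm c\exp\Big\{-\frac{z^2}{A^2(\theta)+B(\theta)z}\Big\},
$$

$$
\mathrm P\{\Psi(\chi_\theta-\chi_{\theta'})\ge z\}\le \mathrm c\exp\Big\{-\frac{z^2}{\mathrm a^2(\theta,\theta')+\mathrm b(\theta,\theta')z}\Big\}.
$$

**Assumption 2.** The functions $A,B$ are bounded on $\Theta$, and $\mathrm a,\mathrm b$ are semi-metrics on $\mathfrak T$. With respect to $\mathrm a\vee\mathrm b$, the set $\Theta$ is totally bounded and $\theta\mapsto\chi_\theta$ is a.s. continuous.

Let $\mathbb S$ be the set of functions $s:(0,\infty)\to(0,\infty)$ with $\sum_{k\ge0}s(2^{k/2})\le1$. For $S\subseteq\Theta$, let $\mathfrak E_{S,\mathrm d}(\delta)$ be the logarithm of the least number of closed $\mathrm d$-balls of $\mathfrak T$ of radius $\delta$ that cover $S$ (zero if $S$ is empty). Put

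$$
e^{(\mathrm a)}_s(x,S)=\sup_{\delta>0}\delta^{-2}\,\mathfrak E_{S,\mathrm a}\Big(\frac{xs(\delta)}{48\delta}\Big),\qquad
e^{(\mathrm b)}_s(x,S)=\sup_{\delta>0}\delta^{-1}\,\mathfrak E_{S,\mathrm b}\Big(\frac{xs(\delta)}{48\delta}\Big).
\tag{1.1}
$$

Both quantities increase with $S$ and decrease with $x$.

**Assumption 3.** For some $s_1,s_2\in\mathbb S$, both $e^{(\mathrm a)}_{s_1}(x,\Theta)$ and $e^{(\mathrm b)}_{s_2}(x,\Theta)$ are finite for every $x>0$.

Assumptions 1 and 2 are in force throughout Sections 2 and 4. Assumption 3 serves only to make the upper functions finite.

The closest earlier argument is that of [L]. It uses three lemmas, a chaining inequality and four peeling computations, one for each type of upper function and each type of bound. Much of the work goes into comparing the quantities (1.1) at an arbitrary index with their values at a nearby grid point. For the second type, this needs a regularity condition on $s_1,s_2$.

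Later results treat related envelopes. Dirksen (2015) bounds suprema of mixed-tail processes by generic chaining. Xu (2026) obtains pointwise envelopes for Gaussian fields from majorizing measures and two peeling steps. Hu and Simchi-Levi (2026) treat mixed tails without peeling, using admissible chains generated by measures and their common refinement. All these bounds carry a universal multiplicative constant. They do not recover the result of [L], where the factor in front of $A(\theta)$ and $B(\theta)$ can be taken arbitrarily close to $1$.

Our proof still uses chaining and peeling, but each only once, and it removes the comparison step. We bound the supremum over a cell using the data of an *arbitrary* index of that cell, and then take the infimum of the resulting thresholds. The infimum costs nothing in probability, because all these thresholds bound the same random variable. This gives one tail inequality from which all four bounds follow, and the regularity condition is no longer needed.

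The other ingredients are known.

- Chaining goes back to Kolmogorov and to Dudley (1967). We give each net point one parent, as in van de Geer and Lederer (2013).
- Intersecting covers is the usual way to handle two metrics; see Talagrand (2005) and [L].
- Starting the chain at a level depending on $\varepsilon$ is taken from [L]. Letting that level grow with the deviation follows Dirksen (2015).
- Peeling is standard; see van de Geer (2000).

**Organization of the paper.** Section 2 states the general results and Section 3 the Gaussian application. They are proved in Sections 4 and 5, respectively. Section 4 uses no outside result.

## 2. General setting

For non-empty $S\subseteq\Theta$, $\vec s=(s_1,s_2)\in\mathbb S^2$ and $\kappa=(\kappa_1,\kappa_2)$, write

$$
X(S)=\sup_{\theta\in S}\Psi(\chi_\theta),\qquad
e_{\vec s}(\kappa,S)=e^{(\mathrm a)}_{s_1}(\kappa_1,S)+e^{(\mathrm b)}_{s_2}(\kappa_2,S).
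$$

We fix $\varepsilon\in(0,\sqrt2\,]$ and put $r=1+\varepsilon$.

### 2.1. Inequalities for the suprema

**Proposition 1.** *Let $\kappa_1\ge\sup_SA$, $\kappa_2\ge\sup_SB$ and $\sigma\ge\sup_S(A\vee B)$. Let $t\ge1/2$ and $x\ge2\varepsilon^{-2}e_{\vec s}(\kappa,S)+t$ be finite. Then for all $\nu\ge0$*

$$
\mathrm P\big\{X(S)>(1+\varepsilon/4)(\kappa_1\sqrt x+\kappa_2x)+4\sigma\nu\big\}\le2\mathrm c\,e^{-t-\nu}.
$$

**Corollary 1** (Proposition 1 of [L]). *Let $\kappa_1,\kappa_2>0$ be as above, let $\varepsilon\le\sqrt2-1$ and $y,q\ge1$. Suppose that $L=2(1+\varepsilon^{-1})^2e_{\vec s}(\kappa,S)$ is finite, and put $U(y)=\kappa_1\sqrt{L+y}+\kappa_2(L+y)$. Then*

$$
\mathrm P\{X(S)\ge U(y)\}\le2\mathrm c\,e^{-y/r^2},\qquad
\mathrm E\{X(S)-U(y)\}_+^q\le2\mathrm c\,\Gamma(q+1)\big[r^2U(y)/y\big]^qe^{-y/r^2}.
$$

### 2.2. Upper functions of the first and second type

Both types come from one construction. Let $\Theta_\alpha$, $\alpha\in\mathfrak A$, be non-empty subsets of $\Theta$, and let $\tau_1,\tau_2:\mathfrak A\to(0,\infty)$. Put

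$$
\Theta_i'(u)=\bigcup_{\alpha:\ \tau_i(\alpha)\le u}\Theta_\alpha,\qquad i=1,2.
$$

Choose non-negative functions $g_A,g_B$ such that $A\le g_A(u)$ on $\Theta_1'(u)$ and $B\le g_B(v)$ on $\Theta_2'(v)$. Choose $s_1(u,\cdot),s_2(v,\cdot)\in\mathbb S$, depending on $u$ and $v$ in any way, and put

$$
\mathcal E(u,v)=e^{(\mathrm a)}_{s_1(u,\cdot)}\big(g_A(u),\Theta_1'(u)\big)+e^{(\mathrm b)}_{s_2(v,\cdot)}\big(g_B(v),\Theta_2'(v)\big).
\tag{2.1}
$$

To each index attach the rectangle

$$
Q_\alpha=[\tau_1(\alpha),u_\alpha]\times[\tau_2(\alpha),v_\alpha],\qquad u_\alpha=r\tau_1(\alpha),\quad v_\alpha=r\tau_2(\alpha).
$$

Let $\Lambda\subset(0,\infty)^2$ be a countable set that meets every $Q_\alpha$. Let $R$ be a non-negative function defined on $\Lambda$ and on these rectangles. Define

$$
x_\alpha=2\varepsilon^{-2}\mathcal E(u_\alpha,v_\alpha)+\sup_{Q_\alpha}R+z,\qquad
W(\alpha)=g_A(u_\alpha)\sqrt{x_\alpha}+g_B(v_\alpha)x_\alpha,
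$$

$$
\mathcal R_q=\sum_{(u,v)\in\Lambda}[g_A(u)\vee g_B(v)]^q\,e^{-R(u,v)},\qquad q\ge0.
$$

Here $0^0=1$. If $x_\alpha=\infty$, we set $W(\alpha)=\infty$ and disregard the index $\alpha$.

**Theorem 1.** *Let $z\ge1/2$, $q>0$ and $D=\sup_{\alpha\in\mathfrak A}\big[X(\Theta_\alpha)-(1+\varepsilon/4)W(\alpha)\big]$. Then*

$$
\mathrm P\{D>0\}\le2\mathrm c\,\mathcal R_0\,e^{-z},\qquad
\mathrm E\,D_+^q\le \mathrm c\,2^{2q+1}\Gamma(q+1)\,\mathcal R_q\,e^{-z}.
$$

**Upper functions of the first type.** Suppose that $\underline A=\inf_\Theta A>0$ and $\underline B=\inf_\Theta B>0$. Fix $s_1,s_2$ as in Assumption 3 and take

$$
\mathfrak A=\Theta,\quad\Theta_\theta=\{\theta\},\quad\tau_1=A/\underline A,\quad\tau_2=B/\underline B,\quad g_A(u)=\underline Au,\quad g_B(v)=\underline Bv.
$$

Then (2.1) is the entropy function of the level sets of $A$ and $B$ used in [L]. With $\ell(u)=\ln(1+\ln u)+2\ln(1+\ln(1+\ln u))$, put

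$$
\begin{aligned}
P(\theta)&=2(1+\varepsilon^{-1})^2\mathcal E(u_\theta,v_\theta)+r^2[\ell(u_\theta)+\ell(v_\theta)],\\
M_q(\theta)&=r^2\big[2(1+\varepsilon^{-1})^2\mathcal E(u_\theta,v_\theta)+(\varepsilon+q)\ln(u_\theta v_\theta)\big].
\end{aligned}
$$

Lepski's upper functions on $\Theta$ are

$$
\mathrm V=r^2\Big[A\sqrt{P+r^2z}+B\,(P+r^2z)\Big],\qquad
\mathrm U_q=r^2\Big[A\sqrt{M_q+r^2z}+B\,(M_q+r^2z)\Big].
$$

**Corollary 2** (Proposition 2 of [L]). *For $\varepsilon\le\sqrt2-1$ and $z,q\ge1$,*

$$
\mathrm P\Big\{\sup_{\theta\in\Theta}[\Psi(\chi_\theta)-\mathrm V(\theta)]\ge0\Big\}\le2\mathrm c\,(\ln r)^{-2}e^{-z},
$$

$$
\mathrm E\Big\{\sup_{\theta\in\Theta}[\Psi(\chi_\theta)-\mathrm U_q(\theta)]\Big\}_+^q\le\mathrm c\,2^{2q+2}\,\Gamma(q+1)\,\varepsilon^{-4}\,[\underline A\vee\underline B]^q\,e^{-z}.
$$

In [L], the factor $(\ln r)^{-2}$ is replaced by the larger number $\big[1+\{\ln(1+\ln r)\}^{-2}\big]^2$, and the moment bound has the extra factor $(\sqrt2/\varepsilon)^q$.

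**Upper functions of the second type.** Return to a general family $\{\Theta_\alpha\}$. Suppose that $\tau_i\le\overline\tau_i<\infty$, and that $g_A,g_B,R$ are increasing in each argument. Take

$$
\Lambda=\big\{(\overline\tau_1r^{-j},\overline\tau_2r^{-k}):\ 0\le j\le J_1,\ 0\le k\le J_2\big\},\qquad
J_i=\big\lfloor\log_r(\overline\tau_i/\inf\tau_i)\big\rfloor+1,
\tag{2.2}
$$

with $J_i=\infty$ if $\inf\tau_i=0$. Then $\mathcal R_q$ is the constant $\mathcal R^{(\varepsilon,q)}$ of [L], where $R$ is called $R_q$. Given any $\lambda_1,\lambda_2\ge1$, define $\mathcal E'$ by (2.1) with $g_A/\lambda_1$ and $g_B/\lambda_2$ in place of $g_A$ and $g_B$. Put

$$
\widehat x_\alpha=2(1+\varepsilon^{-1})^2\mathcal E'(u_\alpha,v_\alpha)+R(u_\alpha,v_\alpha)+z,\qquad
\widehat{\mathrm U}(\alpha)=r\,g_A(ru_\alpha)\sqrt{\widehat x_\alpha}+r^2g_B(rv_\alpha)\,\widehat x_\alpha.
$$

**Corollary 3** (Proposition 3 of [L]). *Let $z,q\ge1$ and $\widehat D=\sup_\alpha[X(\Theta_\alpha)-\widehat{\mathrm U}(\alpha)]$. Then*

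$$
\mathrm P\{\widehat D>0\}\le2\mathrm c\,\mathcal R_0\,e^{-z},\qquad
\mathrm E\,\widehat D_+^{\,q}\le\mathrm c\,2^{2q+1}\Gamma(q+1)\,\mathcal R_q\,e^{-z}.
$$

*If $\inf_\alpha\widehat{\mathrm U}(\alpha)>0$, the first bound also holds for $\mathrm P\{\widehat D\ge0\}$.*

The moment bound of [L] is again larger by the factor $(\sqrt2/\varepsilon)^q$. In [L] the numbers $\lambda_i$ must also dominate the ratios $s_i(tu,\delta)/s_i(u,\delta)$ for $1\le t\le\sqrt2$. We do not need this condition.

**Remark.** Proposition 3 of [L] is printed with the event $\{\widehat D\ge0\}$ in all cases. If $\inf\widehat{\mathrm U}=0$, that event is certain, because $X\ge0$. In this case the sign must be read as strict, as it is in the definition of an upper function in the introduction of [L].

## 3. Gaussian random functions

Let $K:\mathbb R^d\to\mathbb R$ vanish outside $[-1/2,1/2]^d$, and let $b(\mathrm du)$ be white noise on $\mathbb R^d$. Consider

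$$
\xi_h(t)=h^{-d}\int K\Big(\frac{t-u}h\Big)\,b(\mathrm du),\qquad h\in\mathcal H=[h_{\min},h_{\max}]\subset(0,1].
$$

The scalar bandwidth and the normalization are those used in the proof of Theorem 1 of [L]. Fix $2\le p<\infty$ and $\mu\ge1$. For a random field, $\|\cdot\|_p$ denotes the norm of $\mathbb L_p([-\mu/2,\mu/2]^d)$. We take a separable version of $h\mapsto\xi_h$.

**Theorem 2.** *Let $K$ be Hölder continuous with some exponent $\beta\in(0,1]$. Then for all $q\ge1$*

$$
\mathrm P\Big\{\sup_{h\in\mathcal H}\big[\|\xi_h\|_p-C_1h^{-d/2}\big]\ge0\Big\}\le C_2\exp\big\{-h_{\max}^{-2d/p}\big\},
$$

$$
\mathrm E\Big\{\sup_{h\in\mathcal H}\big[\|\xi_h\|_p-C_1h^{-d/2}\big]\Big\}_+^q\le C_3(q)\exp\big\{-h_{\max}^{-2d/p}\big\}.
$$

*The constants depend only on $d,p,\mu,K$ and, where indicated, on $q$.*

This contains Theorem 1 of [L]. That theorem assumes smoothness $\gamma>d/2$, has the factor $2^{-3/2}$ in the exponents, and has the extra factor $h_{\max}^{qd(2-p)/(2p)}\ge1$ in the moment bound.

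Its proof chains over an infinite-dimensional class and needs the entropy of Besov balls. We chain over $h$ alone and then use Gaussian concentration, which [L] avoids. Combining an entropy bound with concentration is a standard route; see Lepski (2016) for further results on these fields.

## 4. Proofs of the general results

**Preliminaries.** The number $z=a\sqrt y+by$ satisfies $z^2\ge y(a^2+bz)$. Hence Assumption 1 gives, for all $y>0$,

$$
\begin{aligned}
\mathrm P\{\Psi(\chi_\theta)>A(\theta)\sqrt y+B(\theta)y\}&\le\mathrm ce^{-y},\\
\mathrm P\{\Psi(\chi_\theta-\chi_{\theta'})>\mathrm a(\theta,\theta')\sqrt y+\mathrm b(\theta,\theta')y\}&\le\mathrm ce^{-y}.
\end{aligned}
\tag{4.1}
$$

If both coefficients vanish, the variable is zero a.s. and (4.1) still holds.

Every random supremum below is a supremum of the a.s. continuous function $(\theta,w)\mapsto\Psi(\chi_\theta)-w$ over a non-random subset of the separable semi-metric space $\Theta\times\mathbb R$. It a.s. equals the supremum over a countable dense part of that subset, so it is measurable.

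We also use the following consequence of $\mathrm EY_+^q=q\int_0^\infty y^{q-1}\mathrm P\{Y>y\}\,\mathrm dy$:

$$
\mathrm P\{Y>L\nu\}\le Ce^{-\nu}\ \text{ for all }\nu\ge0
\quad\Longrightarrow\quad
\mathrm EY_+^q\le C\,\Gamma(q+1)L^q.
\tag{4.2}
$$

### 4.1. Proof of Proposition 1

Write $H=e_{\vec s}(\kappa,S)$ and $w=\kappa_1\sqrt x+\kappa_2x$.

$1^0$. *Nets.* For $k\ge0$, take $\delta=2^{k/2}$ in the first formula of (1.1) and $\delta=2^k$ in the second. This gives a cover of $S$ by $\mathrm a$-balls and a cover by $\mathrm b$-balls, whose cardinalities have product at most $\exp(2^kH)$. Whenever the intersection of an $\mathrm a$-ball and a $\mathrm b$-ball meets $S$, pick one point of $S$ in it. We obtain $T_k\subseteq S$ with $|T_k|\le\exp(2^kH)$ and a map $\pi_k:S\to T_k$ such that

$$
\mathrm a(\theta,\pi_k\theta)\le\frac{\kappa_1s_1(2^{k/2})}{24\cdot2^{k/2}},\qquad
\mathrm b(\theta,\pi_k\theta)\le\frac{\kappa_2s_2(2^k)}{24\cdot2^k}.
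\tag{4.3}
$$

$2^0$. *Levels.* Put $N=1+\nu/x$ and choose an integer $m\ge0$ with $N\le\varepsilon^22^m\le2N$. This is possible because $\varepsilon^2\le2$. For $k\ge m$ put $y_k=2^{k-m}(x+2\nu)$. Since $2^mH\le N(x-t)\le x+\nu-t$ and $x+2\nu\le2Nx$, we have

$$
y_k-2^kH\ge2^{k-m}(t+\nu),\qquad y_k\le2^{k+1}\varepsilon^2x.
\tag{4.4}
$$

$3^0$. *Union bound.* For $\theta\in S$,

$$
A(\theta)\sqrt{y_m}+B(\theta)y_m\le w+\sigma\nu/\sqrt x+2\sigma\nu\le w+4\sigma\nu.
$$

By (4.3) and (4.4), for $k\ge m$,

$$
\mathrm a(\theta,\pi_k\theta)\sqrt{y_{k+1}}+\mathrm b(\theta,\pi_k\theta)\,y_{k+1}
\le\frac{\varepsilon}{12}s_1(2^{k/2})\,\kappa_1\sqrt x+\frac{\varepsilon^2}6s_2(2^k)\,\kappa_2x=:\Delta_k.
$$

Moreover $\sum_k\Delta_k\le\varepsilon w/4$, because $s_1,s_2\in\mathbb S$ and $\varepsilon\le\sqrt2$. Consider the event

$$
\Psi(\chi_\theta)\le w+4\sigma\nu\quad(\theta\in T_m),\qquad
\Psi(\chi_\theta-\chi_{\pi_k\theta})\le\Delta_k\quad(\theta\in T_{k+1},\ k\ge m).
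$$

Put $\rho=e^{-t-\nu}$. Since $\rho\le e^{-1/2}$, we have $\rho+\rho^2\le1$. By (4.1) and (4.4), the event fails with probability at most

$$
\mathrm c\sum_{k\ge m}|T_k|e^{-y_k}\le\mathrm c\sum_{j\ge0}\rho^{2^j}\le\mathrm c\Big(\rho+\frac{\rho^2}{1-\rho^2}\Big)\le2\mathrm c\rho.
$$

On the event, sub-additivity gives $X(T_{k+1})\le X(T_k)+\Delta_k$. Hence $X(T_k)\le(1+\varepsilon/4)w+4\sigma\nu$ for all $k\ge m$. By (4.3), $\pi_k\theta\to\theta$ for every $\theta\in S$, so continuity gives the same bound for $X(S)$ a.s. on this event. ∎

### 4.2. Proof of Theorem 1

Fix $(u,v)\in\Lambda$ such that the cell $\mathfrak A_{u,v}=\{\alpha:(u,v)\in Q_\alpha\}$ is non-empty, and put $S=\Theta_1'(u)\cap\Theta_2'(v)$. Every $\alpha$ in the cell satisfies $\tau_1(\alpha)\le u\le u_\alpha$ and $\tau_2(\alpha)\le v\le v_\alpha$. Therefore

$$
\Theta_\alpha\subseteq S\subseteq\Theta_1'(u_\alpha)\cap\Theta_2'(v_\alpha).
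\tag{4.5}
$$

By the second inclusion, Proposition 1 applies to $S$ with the data of $\alpha$, namely

$$
\kappa=\big(g_A(u_\alpha),g_B(v_\alpha)\big),\qquad\vec s=\big(s_1(u_\alpha,\cdot),s_2(v_\alpha,\cdot)\big),\qquad x=x_\alpha,
$$

and with $t=z+R(u,v)$, $\sigma=g_A(u)\vee g_B(v)$. Thus, for every $\alpha\in\mathfrak A_{u,v}$ and $\nu\ge0$,

$$
\mathrm P\{X(S)>(1+\varepsilon/4)W(\alpha)+4\sigma\nu\}\le2\mathrm c\,e^{-z-R(u,v)-\nu}.
$$

Only the number $W(\alpha)$ depends on $\alpha$ here. Along a sequence of indices for which $W(\alpha)$ decreases to its infimum over the cell, these events increase. Hence $D_{u,v}=X(S)-(1+\varepsilon/4)\inf_{\mathfrak A_{u,v}}W$ satisfies

$$
\mathrm P\{D_{u,v}>4\sigma\nu\}\le2\mathrm c\,e^{-z-R(u,v)}e^{-\nu},\qquad\nu\ge0.
\tag{4.6}
$$

The cells cover $\mathfrak A$, so the first inclusion in (4.5) gives $D\le\sup D_{u,v}$, the supremum being over the non-empty cells. Summing (4.6) at $\nu=0$ proves the probability bound. Since $D_+^q\le\sum(D_{u,v})_+^q$, the moment bound follows from (4.6) and (4.2). ∎

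### 4.3. Proof of Corollaries 1–3

*Corollary 1.* Apply Proposition 1 with $\nu=0$, $t=y/r^2\ge1/2$ and $x=(L+y)/r^2$. Since $U(y)\ge r(\kappa_1\sqrt x+\kappa_2x)>0$ and $r>1+\varepsilon/4$, the probability bound follows. Apply that bound with $y+r^2\nu$ in place of $y$, note that $U(y+r^2\nu)\le U(y)+\nu r^2U(y)/y$, and use (4.2).

For the other two corollaries, observe that any function $U\ge rW$ inherits both bounds of Theorem 1. Moreover, on the event $\{D\le0\}$,

$$
\sup_\alpha[X(\Theta_\alpha)-U(\alpha)]\le-\Big(1-\frac{1+\varepsilon/4}{r}\Big)\inf_\alpha U(\alpha).
$$

So if $\inf U>0$, the probability bound also holds with "$\ge0$".

*Corollary 2.* The grid $\Lambda=\{(r^j,r^k):j,k\ge1\}$ meets every $Q_\theta$, because $\tau_1,\tau_2\ge1$.

First take $R(u,v)=\ell(u)+\ell(v)$. Then $P(\theta)+r^2z\ge x_\theta$, so $\mathrm V\ge rW$. Also $\mathrm V\ge\underline A>0$. The function $f(y)=(1+y)^{-1}[1+\ln(1+y)]^{-2}$ is decreasing and has integral $1$ over $(0,\infty)$. Therefore

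$$
\mathcal R_0=\Big(\sum_{j\ge1}f(j\ln r)\Big)^2\le(\ln r)^{-2}.
$$

Next take $R(u,v)=(\varepsilon+q)\ln(uv)$. Then $M_q(\theta)+r^2z\ge x_\theta$, so $\mathrm U_q\ge rW$. On $\Lambda$ we have $g_A(u)\vee g_B(v)\le[\underline A\vee\underline B]uv$. Since $r^\varepsilon-1\ge\varepsilon\ln r\ge\varepsilon^2/r\ge\varepsilon^2/\sqrt2$,

$$
\mathcal R_q\le[\underline A\vee\underline B]^q(r^\varepsilon-1)^{-2}\le2\varepsilon^{-4}[\underline A\vee\underline B]^q.
$$

*Corollary 3.* The grid (2.2) meets $Q_\alpha$ at $j=\lfloor\log_r(\overline\tau_1/\tau_1(\alpha))\rfloor$, $k=\lfloor\log_r(\overline\tau_2/\tau_2(\alpha))\rfloor$. Since $\mathcal E'\ge\mathcal E$ and $R$ is increasing, $\widehat x_\alpha\ge x_\alpha$. Since $g_A,g_B$ are increasing, $\widehat{\mathrm U}\ge rW$. ∎

## 5. Proof of Theorem 2

We use the Gaussian concentration inequality of Borell and of Tsirelson, Ibragimov and Sudakov (see Boucheron, Lugosi and Massart, 2013, Theorem 5.8). If $Z$ is the supremum of a countable centered Gaussian family with variances at most $\sigma^2$, and $\mathrm EZ<\infty$, then

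$$
\mathrm P\{Z>\mathrm EZ+\lambda\}\le e^{-\lambda^2/(2\sigma^2)},\qquad\lambda\ge0.
\tag{5.1}
$$

After multiplying $K$ by a constant we may assume $|K|\le1$. By separability we may replace $\mathcal H$ by a countable subset. Put

$$
\varphi_h=h^{-d/2}K(\cdot/h),\qquad\eta_h=h^{d/2}\xi_h=\int\varphi_h(\cdot-u)\,b(\mathrm du).
$$

For $j\ge0$ let $h_j=2^{-j}h_{\max}$, $I_j=[h_j/2,h_j]$ and $Z_j=\sup_{h\in I_j\cap\mathcal H}\|\eta_h\|_p$, with $Z_j=0$ if $I_j\cap\mathcal H$ is empty. The letters $C,C',C_0$ denote constants depending only on $d,p,\mu,K$.

$1^0$. *The means $\mathrm EZ_j$ are bounded.* Let $\zeta=\int\varphi(\cdot-u)\,b(\mathrm du)$ with $\varphi\in\mathbb L_2(\mathbb R^d)$, $\varphi\ne0$. Each $\zeta(t)$ is centered Gaussian with variance $\|\varphi\|_2^2$. Jensen's inequality gives $\mathrm E\|\zeta\|_p^n\le(\mu^{d/p}\|\varphi\|_2\sqrt n)^n$ for real $n\ge p$. By Markov's inequality,

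$$
\mathrm P\big\{\|\zeta\|_p\ge e\mu^{d/p}\|\varphi\|_2\sqrt n\big\}\le e^{p-n}.
\tag{5.2}
$$

This also holds trivially for $0<n<p$.

For $h,h'\in I_j$, the function $\varphi_h-\varphi_{h'}$ vanishes outside a cube of side $h_j$. By the Hölder condition it is bounded by $Ch_j^{-d/2}(|h-h'|/h_j)^\beta$. Thus

$$
\|\varphi_h\|_2\le1,\qquad\|\varphi_h-\varphi_{h'}\|_2\le C(|h-h'|/h_j)^\beta.
$$

By (5.2), the process $\eta$ satisfies Assumptions 1 and 2 on any finite set $S\subset I_j$, with

$$
\Psi=\|\cdot\|_p,\quad\mathrm c=e^p,\quad A\equiv C',\quad\mathrm a(h,h')=C'(|h-h'|/h_j)^\beta,\quad B\equiv\mathrm b\equiv0.
$$

We have $\mathfrak E_{S,\mathrm a}(C'\rho)\le\ln\lceil\rho^{-1/\beta}\rceil$ for all $\rho>0$. Take $\kappa=(C',0)$ and $s_1(\delta)=s_2(\delta)=1/(4\delta)$, which belongs to $\mathbb S$. Then

$$
e_{\vec s}(\kappa,S)\le\sup_{\delta>0}\delta^{-2}\ln\big\lceil(192\delta^2)^{1/\beta}\big\rceil<\infty.
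$$

Proposition 1 with $\varepsilon=t=1$, together with (4.2), gives $\mathrm E\max_{h\in S}\|\eta_h\|_p\le C_0$ uniformly in $S$ and $j$. By monotone convergence, $\mathrm EZ_j\le C_0$.

$2^0$. *Concentration.* By duality, $Z_j$ is the supremum of the centered Gaussian variables $\int f\eta_h$. Here $h\in I_j\cap\mathcal H$, and $f$ runs over a countable dense subset of the unit ball of $\mathbb L_{p/(p-1)}([-\mu/2,\mu/2]^d)$. By Young's convolution inequality, their standard deviations are at most $\|\varphi_h\|_{2p/(p+2)}\le h_j^{d/p}$. Put $n_j=h_j^{-2d/p}\ge1$. Then (5.1) gives

$$
\mathrm P\{Z_j>C_0+2+\nu\}\le e^{-n_j(2+\nu)^2/2}\le e^{-2n_j-\nu},\qquad\nu\ge0.
\tag{5.3}
$$

$3^0$. *Summation.* Take $C_1=C_0+3$. If $Z_j\le C_0+2$ for all $j$, then $\|\xi_h\|_p-C_1h^{-d/2}\le-1$ on $\mathcal H$. So the probability in the theorem is at most $\sum_je^{-2n_j}$.

On $I_j$ we have $h^{-d/2}\le2^{d/2}n_j^{p/4}$. By (5.3) and (4.2), the moment is at most $2^{qd/2}\Gamma(q+1)\sum_jn_j^{pq/4}e^{-2n_j}$.

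Finally, $n_j=2^{2dj/p}n_0$ and $n_0\ge1$, so for every $a\ge0$

$$
\sum_{j\ge0}n_j^ae^{-2n_j}\le e^{-n_0}\,\sup_{n\ge1}\big(n^{a+1}e^{-n}\big)\sum_{j\ge0}2^{-2dj/p}.
$$

Since $n_0=h_{\max}^{-2d/p}$, both assertions follow. ∎
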